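# Sharp minimax bounds for linear functionals over unions of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Low proved that a linear functional can be estimated over a union of $k$ pairwise intersecting convex sets with $L^p$ error at most $C_p\sqrt{\log k}\,\omega(\sigma)$, where $\omega$ is the modulus of continuity and $\sigma$ is the noise level. We prove the bound $(\frac12+o(1))\,\omega(2\sigma\sqrt{\log k})$ and show that it is attained. In particular, the best constant in their theorem tends to $1$ as $k\to\infty$. For confidence intervals, we determine the optimal argument of the modulus up to an additive absolute constant, uniformly in $k$ and in the error level $\alpha\le1/20$. At a fixed level, the best previous bound, due to Juditsky and Nemirovski, needs asymptotically twice as many observations for the same guarantee. Our estimator replaces pairwise comparisons by a sequence of affine estimators chosen with exponential weights.

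## 1. Setting and results

Let $\mathcal H$ be a real separable Hilbert space with norm $|\cdot|$. We observe
$$Y(u)=\langle f,u\rangle+\sigma W(u),\qquad u\in\mathcal H,$$
where $W$ is standard Gaussian white noise. With $\sigma=n^{-1/2}$ this covers both models of [1].

The unknown $f$ lies in $\mathcal F=\mathcal F_1\cup\dots\cup\mathcal F_k$, where the $\mathcal F_i$ are nonempty and convex. The functional $T$ is linear on the span of $\mathcal F$. We do not assume closedness, boundedness or continuity. Throughout,
$$h=\log k,\qquad \omega(\varepsilon)=\sup\{|Tf-Tg|:f,g\in\mathcal F,\ |f-g|\le\varepsilon\}.$$

We study the minimax risk and the minimax length of a fixed-length confidence interval:
$$R_p=\inf_{\hat T}\sup_{f\in\mathcal F}\big(E_f|\hat T-Tf|^p\big)^{1/p},$$
$$L_\alpha=\inf\Big\{\ell:\text{some }\hat T\text{ satisfies }\inf_{f\in\mathcal F}P_f(|\hat T-Tf|\le \ell/2)\ge1-\alpha\Big\}.$$
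Here $p\ge1$ and $0<\alpha<1$. Estimators may be randomized. By Jensen's inequality, this makes no difference to $R_p$.

Some statements use the assumption of [1]:
$$\mathcal F_i\cap\mathcal F_j\neq\varnothing\quad\text{for all }i,j.\tag{I}$$
Shrinking two points towards a common point of their sets shows that (I) implies
$$\omega(t\varepsilon)\le t\,\omega(\varepsilon)\qquad(t\ge1).\tag{1}$$

### Previous results

For $k=1$, the modulus determines the minimax risk up to a constant factor (Donoho [3]). For $k\ge2$ closed convex sets satisfying (I), Cai and Low [1, Theorem 4] proved
$$R_p\le C_p\sqrt{\log k}\;\omega(\sigma)\tag{2}$$
with an unspecified constant $C_p$. Their examples show that the order $\sqrt{\log k}$ cannot be improved. They treat confidence intervals, also up to constant factors, in [2].

The best general bound I know is due to Juditsky and Nemirovski [7, Proposition 3.1]. It applies to compact convex sets in finite dimension and does not need (I). Evaluating their convex programs in the Gaussian model gives
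$$L_\alpha\le\omega\Big(\sigma\sqrt{8\log(2k/\alpha)}\Big).\tag{3}$$
Their construction combines pairwise procedures by a union bound. The tests for unions of convex sets in [5, 8] do the same, and their worst-case guarantees have the same leading radius $\sigma\sqrt{8\log k}$.

### New results

For $h,\eta\ge0$, define
$$\rho(h,\eta)=\inf_{0<\lambda\le1}2\sqrt{(1+\lambda)(h+\eta/\lambda)}
=\begin{cases}2\sqrt h+2\sqrt\eta,&\eta\le h,\\[2pt] \sqrt{8(h+\eta)},&\eta\ge h.\end{cases}\tag{4}$$
A *gauge* is a nondecreasing concave function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(0)=0$.

**Theorem 1 (risk).** Let $k\ge2$.

**(a)** Under (I), $R_p\le\frac12\rho(h,p+1)\,\omega(\sigma)$. In particular, if $\log k\ge p+1$, then
$$R_p\le\big(\sqrt{\log k}+\sqrt{p+1}\big)\,\omega(\sigma).$$

**(b)** Under (I), a single estimator satisfies, for all $p\ge1$,
$$\sup_{f\in\mathcal F}\big(E_f|\hat T-Tf|^p\big)^{1/p}\le\Big(\frac12+28\sqrt{\frac p{\log k}}\Big)\,\omega\big(2\sigma\sqrt{\log k}\big).$$

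**(c)** For every $k\ge3$, $\sigma>0$ and gauge $\psi$, there is a problem satisfying (I) and $\omega\le\psi$ for which
$$R_p\ge\frac12\Big(1-\frac{2+\sqrt{\log\log k}}{\sqrt{\log k}}\Big)\,\psi\big(2\sigma\sqrt{\log k}\big)\qquad\text{for all }p\ge1.$$

Thus, for fixed $p$ and $k\to\infty$, the largest minimax risk among problems satisfying (I) and $\omega\le\psi$ is
$$\big(\tfrac12+o(1)\big)\,\psi\big(2\sigma\sqrt{\log k}\big),$$
uniformly in $\psi$ and $\sigma$. Parts (a) and (c), with $\psi(\varepsilon)=\varepsilon$, show that the best constant in (2) for $k$ sets tends to $1$.

**Theorem 2 (confidence intervals).** Assumption (I) is not needed here.

**(a)** If $k\ge1$ and $\omega\le\psi$ for a gauge $\psi$, then
$$L_\alpha\le\psi\Big(\sigma\rho\big(h,\log\tfrac2\alpha\big)\Big).$$

**(b)** For every $k\ge2$, $\alpha\le1/20$, $\sigma>0$ and gauge $\psi$, there is a problem satisfying (I) and $\omega\le\psi$ for which
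$$L_\alpha\ge\psi\Big(\sigma\big[\rho\big(h,\log\tfrac1{20\alpha}\big)-2\sqrt2\,\big]_+\Big).$$

**(c)** For $k\ge2$, with no assumption on $\omega$,
$$L_\alpha\le\Big(1+\frac1{\sqrt{\log k}}\Big)\,\omega\Big(\sigma\big[2\sqrt{\log k}+6+4\sqrt{\log(4/\alpha)}\,\big]\Big).$$

The function $\rho$ is $\sqrt8$-Lipschitz in $\sqrt\eta$. Writing $\rho_*=\rho(\log k,\log\frac1\alpha)$, parts (a) and (b) therefore give, for all $k\ge2$ and $\alpha\le1/20$,
$$\psi\big(\sigma(\rho_*-8)_+\big)\ \le\ \sup_{(\mathcal F,T):\ \omega\le\psi}L_\alpha\ \le\ \psi\big(\sigma(\rho_*+3)\big).$$

The radius in Theorem 2(a) is strictly smaller than that in (3) whenever $\alpha>2/k$. For fixed $\alpha$, its square is asymptotic to $4\sigma^2\log k$ instead of $8\sigma^2\log k$. For $\alpha\le2/k$ the two radii coincide.

All sharpness claims above concern the worst case over unions of $k$ convex sets. A particular union may be easier. Section 6 shows that the bounds also give exact asymptotic risks in two examples of [1].

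By rescaling, we take $\sigma=1$ in the proofs unless another noise level is stated.

## 2. The construction

In this section, $C_1,\dots,C_K\subset\mathbb R^N$ are nonempty compact convex sets whose union has diameter $d_0$. The functional $T$ is linear and $Y\sim N(f,I_N)$.

Fix a nonempty set of pairs $\mathcal E\subset[K]^2$, and parameters in one of two cases:

- **General case:** $\lambda>0$ and $\kappa=1+2\lambda$.
- **Product case:** $\mathcal E=[K]^2$, $0<\lambda\le1$ and $\kappa=1+\lambda$.

Assume that, for some $A\in\mathbb R$,
$$Tx-Ty\le A+\frac{|x-y|^2}{2\kappa}\qquad\text{for }(i,j)\in\mathcal E,\ x\in C_i,\ y\in C_j.\tag{5}$$
For $g\in\mathbb R^N$, put
$$c_i^\pm(g)=\max_{x\in C_i}\big(\pm Tx-\langle g,x\rangle\big)+\frac\lambda2|g|^2.$$

The statistic $c_i^\pm(g)+\langle g,Y\rangle$ estimates $\pm Tf$ with nonnegative bias on $C_i$. One-sided affine estimators are also the building blocks of [1, 7], where they are chosen separately for each pair of sets. The next lemma chooses them jointly.

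**Lemma 3.** Let $\pi$ be a probability measure on $\mathcal E$, assumed to be a product measure in the product case. There are vectors $g_i^\pm$ of norm at most $d_0$ such that, with $G_{ij}=g_i^++g_j^-$,
$$E_\pi G_{ij}=0,\qquad J(g):=E_\pi\Big[c_i^+(g_i^+)+c_j^-(g_j^-)+\tfrac12|G_{ij}|^2\Big]\le A.\tag{6}$$

*Proof.* The constraints $|g_i^\pm|\le d_0$ and $E_\pi G_{ij}=0$ define a nonempty compact convex set. The value $J(g)$ is the maximum, over all $x_i\in C_i$ and $y_j\in C_j$, of
$$\Psi=E_\pi\Big[Tx_i-Ty_j-\langle g_i^+,x_i\rangle-\langle g_j^-,y_j\rangle+\tfrac\lambda2\big(|g_i^+|^2+|g_j^-|^2\big)+\tfrac12|G_{ij}|^2\Big].$$
This function is continuous, convex in $g$ and affine in $(x,y)$. By the minimax theorem, it suffices to find, for each $(x,y)$, a feasible $g$ with $\Psi\le A$.

Work in $L^2(\pi;\mathbb R^N)$, with norm $\|\cdot\|$. Let $P$ and $Q$ be the conditional expectations given the first and second index, respectively. Put
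$$w_{ij}=x_i-y_j,\qquad g^+=Pw/\kappa,\qquad g^-=-Qw/\kappa,$$
with value zero at indices of zero marginal probability. This choice is feasible, because $|w_{ij}|\le d_0$, $\kappa\ge1$ and $E_\pi Pw=E_\pi Qw$. It gives
$$\Psi=E_\pi(Tx_i-Ty_j)-\frac{\|w\|^2}\kappa+\frac{V}{2\kappa^2},$$
where
$$V=\|(P-Q)w\|^2+\lambda\|Pw\|^2+\lambda\|Qw\|^2.$$

We claim that $V\le\kappa\|w\|^2$. The operators $2P-I$ and $2Q-I$ are isometries, so $P-Q$ has norm at most $1$. This proves the claim in the general case.

In the product case, write $w=w_0+w_1+w_2$, where $w_0=E_\pi w$, $w_1=x_i-E_\pi x_i$ and $w_2=E_\pi y_j-y_j$. These three terms are orthogonal, and $Pw=w_0+w_1$, $Qw=w_0+w_2$. Since $\lambda\le1$,
$$V=2\lambda\|w_0\|^2+(1+\lambda)\big(\|w_1\|^2+\|w_2\|^2\big)\le(1+\lambda)\|w\|^2.$$

In both cases, (5) now gives $\Psi\le E_\pi\big[Tx_i-Ty_j-|w_{ij}|^2/(2\kappa)\big]\le A$. ∎

### The algorithm

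Fix an integer $M\ge1$. Draw independent standard Gaussian vectors $\zeta_1,\dots,\zeta_M$, independent of $Y$, and let $\bar\zeta$ be their average. Set
$$Y_t=Y+\sqrt M(\zeta_t-\bar\zeta).$$
Computing covariances shows that $Y_t=f+\sqrt M\,\xi_t$, where the $\xi_t$ are independent standard Gaussian vectors.

Start with scores $S_i^\pm=0$. For $t=1,\dots,M$, do the following.

1. Let $\pi(i,j)\propto\exp(S_i^++S_j^-)$ on $\mathcal E$. In the product case this is a product measure.
2. Choose $g$ to minimize $J$ subject to $|g_i^\pm|\le d_0$ and $E_\pi G_{ij}=0$.
3. Add $\big(c_i^\pm(g_i^\pm)+\langle g_i^\pm,Y_t\rangle\big)/M$ to $S_i^\pm$, for every $i$ and both signs.

In step 2, variables that do not occur in $J$ are set to zero. The objective is strictly convex in the others, so the minimizer is unique. It is Borel in $\pi$ by the measurable maximum theorem, and it satisfies (6).

**Proposition 4.** The final scores have the following properties.

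**(i)** For $f\in C_i$, $x>0$ and either sign,
$$P_f\big(S_i^\pm<\pm Tf-x/\lambda\big)\le e^{-x}.$$

**(ii)** For $f\in\bigcup_iC_i$,
$$\max_{(i,j)\in\mathcal E}(S_i^++S_j^-)\le\log|\mathcal E|+A+\Delta_M,$$
where $\Delta_M\ge0$ and $E_f\Delta_M\le cB^3/\sqrt M$ for $M\ge B^2$. Here $c$ is an absolute constant and
$$B=1+2d_0+(2+\lambda)d_0^2+\max_{x,y\in\bigcup_i C_i}|Tx-Ty|.$$

*Proof.* (i) At step $t$, the vector $g=g_i^\pm$ depends only on $Y_1,\dots,Y_{t-1}$. Since $f\in C_i$, the increment $X_t$ of $S_i^\pm$ satisfies
$$X_t\ge\frac{\pm Tf}M+\frac{\lambda|g|^2}{2M}+\frac{\langle g,\xi_t\rangle}{\sqrt M}.$$
Hence $\exp\{\lambda(\pm Tf/M-X_t)\}$ has conditional expectation at most $1$. Iterating gives $E_f\exp\{\lambda(\pm Tf-S_i^\pm)\}\le1$, and Markov's inequality proves (i).

(ii) Let $\Phi_t=\log\sum_{\mathcal E}\exp(S_i^++S_j^-)$, evaluated after step $t$. Then $\Phi_0=\log|\mathcal E|$, and $\Phi_M$ is at least the maximum in (ii).

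At step $t$, the increment of $S_i^++S_j^-$ is
$$Z_{ij}=\frac{\beta_{ij}}M+\frac{\langle G_{ij},\xi_t\rangle}{\sqrt M},\qquad \beta_{ij}=c_i^+(g_i^+)+c_j^-(g_j^-)+\langle G_{ij},f\rangle.$$
We have $|G_{ij}|\le B$. We also have $|\beta_{ij}|\le B$, because
$$\beta_{ij}=\max_{x\in C_i,\,y\in C_j}\big[Tx-Ty-\langle g_i^+,x-f\rangle-\langle g_j^-,y-f\rangle\big]+\tfrac\lambda2\big(|g_i^+|^2+|g_j^-|^2\big).$$

Use $\log z\le z-1$, the inequality $e^z\le1+z+z^2/2+|z|^3e^{|z|}/6$, and both parts of (6). These give
$$\Phi_t-\Phi_{t-1}=\log E_\pi e^{Z}\le\frac AM+\frac{D_t}M+r_t,$$
where
$$D_t=\tfrac12E_\pi\big[\langle G,\xi_t\rangle^2-|G|^2\big],\qquad
r_t=E_\pi\Big[\frac{\beta^2}{2M^2}+\frac{|\beta\langle G,\xi_t\rangle|}{M^{3/2}}+\frac{|Z|^3e^{|Z|}}6\Big].$$

The $D_t$ are martingale differences, and $E_fD_t^2\le B^4/2$ by Jensen's inequality. Given the past, each $\langle G_{ij},\xi_t\rangle$ is centred Gaussian with standard deviation at most $B$. For $M\ge B^2$, it follows that $E_fr_t\le c'B^3M^{-3/2}$ with $c'$ absolute. Summing over $t$ proves (ii) with
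$$\Delta_M=M^{-1}\Big|\sum_tD_t\Big|+\sum_tr_t.\qquad∎$$

## 3. Proofs of Theorems 1(a) and 2(a)

We pass to general sets by Le Cam's weak compactness argument for decision rules [9].

Let $\mathcal A$ be a countable set of actions. A *requirement* is a condition
$$P_f(\text{action}\in\Gamma)\ge q,$$
where $f\in\mathcal H$ and $\Gamma\subset\mathcal A$ is finite.

**Lemma 5.** Consider any family of requirements. Suppose that, for every $\epsilon>0$, every finite subfamily can be met by a randomized rule after each $q$ is replaced by $q-\epsilon$. Then one randomized rule meets the whole family.

*Proof.* Each $P_f$ has a density with respect to $P_0$. Consider all families $(\delta_a)_{a\in\mathcal A}$ in $L^\infty(P_0)$ with $\delta_a\ge0$ and $\sum_a\delta_a\le1$. They form a compact set in the product of the weak-* topologies.

Each condition $\sum_{a\in\Gamma}E_f\delta_a\ge q-\epsilon$ defines a closed subset. By hypothesis these subsets have the finite intersection property, so they have a common point. Assign its remaining mass $1-\sum_a\delta_a$ to any fixed action. ∎

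**Proposition 6.** Let $k\ge1$ and $A_1\ge0$. If $\omega(\varepsilon)\le A_0+A_1\varepsilon^2$ for all $\varepsilon\ge0$, then
$$L_\alpha\le A_0+A_1\rho\big(h,\log\tfrac2\alpha\big)^2,\qquad R_p\le\tfrac12\big(A_0+A_1\rho(h,p+1)^2\big).$$
Estimators taking countably many values suffice.

*Proof.* We may assume $A_1>0$, since the case $A_1=0$ follows by taking a limit. Fix $\lambda\in(0,1]$ and $\delta>0$, and put $\kappa=1+\lambda$. We claim that some estimator with values in $\delta\mathbb Z$ satisfies
$$P_f\Big(|\hat T-Tf|\le\tfrac12A_0+2\kappa A_1(h+x/\lambda)+\delta\Big)\ge1-2e^{-x}\tag{7}$$
for all $f\in\mathcal F$ and $x>0$. To prove the claim, rescale $T$ and $\delta$ so that $2\kappa A_1=1$.

By Lemma 5, it suffices to treat finitely many pairs $(f,x)$, with an arbitrarily small loss in probability. Let $C_i$ be the convex hull of those of the finitely many $f$ that lie in $\mathcal F_i$, together with one arbitrary point of $\mathcal F_i$. Restrict the observation to the span of the $C_i$.

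Then (5) holds in the product case with $A=A_0$. Run the algorithm and put
$$U^\pm=\max_iS_i^\pm,\qquad \tilde T=\tfrac12(U^+-U^-).$$
By Proposition 4(i), with probability at least $1-2e^{-x}$, both $U^+\ge Tf-x/\lambda$ and $U^-\ge-Tf-x/\lambda$. On this event, Proposition 4(ii) gives
$$|\tilde T-Tf|\le\frac x\lambda+\frac{U^++U^-}2\le\frac x\lambda+h+\frac{A_0}2+\frac{\Delta_M}2.$$
Round $\tilde T$ to the nearest point of $\delta\mathbb Z$. Since $P_f(\Delta_M>\delta)\to0$ as $M\to\infty$, the claim follows.

For $L_\alpha$, take $x=\log(2/\alpha)$ in (7), let $\delta\downarrow0$, and optimize $\lambda$ using (4).

For $R_p$, let $X$ be a standard exponential variable. By (7), $|\hat T-Tf|$ is stochastically dominated by
$$\tfrac12A_0+2\kappa A_1\big(h+(X+\log2)/\lambda\big)+\delta.$$
We have $\|X\|_p=\Gamma(p+1)^{1/p}\le p$, so $\|X+\log2\|_p\le p+1$. Apply Minkowski's inequality, let $\delta\downarrow0$, and again optimize $\lambda$. ∎

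**Proof of Theorem 1(a).** Assume $\omega(1)<\infty$, and let $\rho=\rho(h,p+1)$. Then $\rho\ge4$, so (1) gives
$$\omega(\varepsilon)\le\omega(1)\max(1,\varepsilon)\le\omega(1)\Big(\frac\rho2+\frac{\varepsilon^2}{2\rho}\Big).$$
Apply Proposition 6. ∎

**Proof of Theorem 2(a).** Let $\rho=\rho(h,\log\frac2\alpha)>0$, and let $s\ge0$ be a supergradient of $\psi$ at $\rho$. Then
$$\omega(\varepsilon)\le\psi(\rho)+s(\varepsilon-\rho)\le\psi(\rho)+\frac s{2\rho}(\varepsilon^2-\rho^2).$$
Apply Proposition 6. ∎

**Remark.** For compact sets in $\mathbb R^N$, one can take $C_i=\mathcal F_i$. The estimator $\tilde T$ is then explicit: it solves $M$ convex programs, each in $2kN$ variables, and approaches the stated bounds as $M\to\infty$. For general sets, the passage through Lemma 5 is not constructive.

## 4. Proofs of Theorems 2(c) and 1(b)

The modulus of a union need not be concave, so replacing it by a gauge can lose a constant factor. The following list-decoding result avoids this loss.

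**Proposition 7.** Let $C_1,\dots,C_K\subset\mathcal H$ be convex, with $K\ge2$. Let $\eta>0$ and
$$d=2\sqrt{\log K}+\sqrt{8\eta}.$$
There is a randomized list $\Lambda\subset[K]$, based on $Y$, such that:

- always, $\operatorname{dist}(C_i,C_j)<d$ for all $i,j\in\Lambda$;
- $P_f(i\in\Lambda)\ge1-2e^{-\eta}$ for all $i$ and all $f\in C_i$.

*Proof.* Discard empty sets. Let $\mathcal E$ consist of the ordered pairs with $\operatorname{dist}(C_i,C_j)\ge d$. If $\mathcal E$ is empty, list all remaining indices. Otherwise $0<|\mathcal E|<K^2$, since $\mathcal E$ has no diagonal pair.

Take as actions the lists containing no pair from $\mathcal E$. By Lemma 5, we may replace the sets by nonempty polytopes inside them, keeping $\mathcal E$ unchanged, and allow an arbitrarily small loss in probability.

Use the general case of Section 2 with
$$T=0,\qquad \lambda=\sqrt{\frac\eta{2\log K}},\qquad \kappa=1+2\lambda,\qquad A=-\frac{d^2}{2\kappa}.$$
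Condition (5) holds. Since $d^2=4\kappa(\log K+\eta/\lambda)$, we have $A=-2\log K-2\eta/\lambda$.

Put $\Lambda=\{i:\min(S_i^+,S_i^-)\ge-\eta/\lambda\}$. Proposition 4(i) gives the required inclusion probability. If $\Lambda$ contains a pair from $\mathcal E$, then Proposition 4(ii) forces
$$\Delta_M\ge\log(K^2/|\mathcal E|)>0.$$
The probability of this event tends to zero as $M\to\infty$. When $\Lambda$ contains such a pair, output the empty list instead. ∎

**Proof of Theorem 2(c).** Put $b=\sqrt h$, $m=\lceil2b\rceil\ge2$, $\eta=\log(4/\alpha)$ and
$$r=(1-m^{-2})^{-1/2}\Big(2\sqrt{\log(km^2)}+\sqrt{8\eta}\Big).$$
We have $\sqrt{\log(km^2)}\le b+(\log m)/b\le b+2$, because $\log m\le m-1\le2b$. Also $(1-m^{-2})^{-1/2}\le1+m^{-2}\le5/4$. Therefore
$$r\le2b+\tfrac12+\tfrac54\big(4+\sqrt{8\eta}\big)\le2b+6+4\sqrt\eta.$$
Since $2/m\le1/b$, it suffices to prove $L_\alpha\le(1+2/m)w$ for every finite $w>\omega(r)$.

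*Splitting the observation.* Let $W'$ be an independent white noise and let $\theta=\sqrt{m^2-1}$. The observations
$$Y'=Y+\theta W',\qquad Y''=Y-W'/\theta$$
are independent. Their noise levels are $m$ and $(1-m^{-2})^{-1/2}$.

*Pilot intervals.* The modulus $\omega_i$ of the convex set $\mathcal F_i$ is concave, as one sees by taking convex combinations of pairs. It is finite by (1), applied to $\mathcal F_i$. Thus it is a gauge, and
$$\omega_i\big(m\sqrt{8\eta}\big)\le m\,\omega_i(r)<mw.$$
Apply Theorem 2(a) to $\mathcal F_i$ and $Y'$ at level $\alpha/2$. It gives an interval of length $mw$ that contains $Tf$ with probability at least $1-\alpha/2$ whenever $f\in\mathcal F_i$.

Cut this interval into closed intervals $I_{il}$, $1\le l\le m^2$, each of length $w/m$. Define the $km^2$ convex sets
$$C_{il}=\{g\in\mathcal F_i:Tg\in I_{il}\}.$$

*Selection.* The pilot intervals take countably many values. Conditionally on them, apply Proposition 7 to the $C_{il}$ and $Y''$, rescaled for its noise level. With overall probability at least $1-\alpha$, some listed set contains $f$.

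Any two listed sets contain points at distance less than $r$, and the values of $T$ at those points differ by at most $w$. Hence the union of the listed intervals $I_{il}$ has diameter at most $w+2w/m$. Take $\hat T$ to be the midpoint of its convex hull, or $0$ if the list is empty. ∎

**Proof of Theorem 1(b).** Let $b=\sqrt h$ and $\Omega=\omega(2b)$. If $\Omega=\infty$ there is nothing to prove. If $\Omega=0$, then (1) shows that $T$ is constant on $\mathcal F$. So assume $0<\Omega<\infty$.

For integers $j\ge1$, we have $6+4\sqrt{j+\log4}\le13\sqrt j$. Also $1/b<1.21$. Theorem 2(c) and (1) give
$$L_{e^{-j}}\le\Big(1+\frac1b\Big)\Big(1+\frac{6.5\sqrt j}b\Big)\Omega<\ell_j:=\Big(1+\frac{16\sqrt j}b\Big)\Omega.$$
Choose closed confidence intervals $I_j$ of length $\ell_j$ and coverage at least $1-e^{-j}$. We combine them by a variant of Lepski's intersection method [10] that preserves the factor $\frac12$.

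For $z\in\mathbb R$, let $j(z)$ be the least $j$ such that $z\in I_l$ for all $l\ge j$, with $j(z)=\infty$ if there is none. Put $r(z)=\ell_{j(z)}-\Omega/2$. If $j(z)\le j(z')<\infty$, then
$$|z-z'|\le\ell_{j(z')}\le r(z)+r(z').$$
Consequently
$$\hat T=\sup\{z-r(z):j(z)<\infty\}$$
satisfies $|\hat T-z|\le r(z)$ whenever $j(z)<\infty$. Set $\hat T=0$ if there is no such $z$. The estimator is measurable, since the supremum equals that of $\max\bigcap_{l\ge j}I_l-\ell_j+\Omega/2$ over the $j$ with nonempty intersection.

Let $\nu=j(Tf)$. For $j\ge2$,
$$P_f(\nu\ge j)\le\sum_{l\ge j-1}e^{-l}\le e^{2-j}.$$
So $\nu$ is stochastically dominated by $2+X$, with $X$ standard exponential. It follows that $\|\sqrt\nu\|_p\le\sqrt{2+p}\le\sqrt{3p}$. Finally,
$$|\hat T-Tf|\le\Big(\frac12+\frac{16\sqrt\nu}b\Big)\Omega,$$
and $16\sqrt3<28$. ∎

## 5. Lower bounds

Both lower bounds use orthogonal signals. The second-moment calculation is classical (see [6]), and so is the two-regime error exponent for such signals [4, Chapter 8]. We prove the nonasymptotic versions that we need.

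Fix $\mu>0$ and put $D=\sqrt2\,\mu$. In $\mathbb R^k$, take
$$\mathcal F_i=\{te_i:|t|\le\mu\},\qquad Tf=\frac{\psi(D)}{2\mu}\sum_{i=1}^kf_i.\tag{8}$$
All these sets contain $0$. A difference of two points of $\mathcal F$ has at most two nonzero coordinates, so
$$\omega(\varepsilon)\le\frac{\psi(D)}{2\mu}\min(\sqrt2\,\varepsilon,2\mu)=\psi(D)\min(\varepsilon/D,1)\le\psi(\varepsilon).$$
Let $P_\pm=k^{-1}\sum_iN(\pm\mu e_i,I_k)$. Under the corresponding priors, $Tf=\pm\psi(D)/2$. Below, $Z_1,\dots,Z_k$ are independent standard normal variables.

**Proof of Theorem 1(c).** Put $\tau=\sqrt{2h}$ and $\mu=\tau-u$, where $0\le u\le\tau/2$. We first show that
$$\operatorname{TV}(P_\pm,P_0)\le e^{-u^2/2}.\tag{9}$$

Under $P_0$, the likelihood ratio of $P_+$ is $\mathcal L=k^{-1}\sum_ie^{\mu Z_i-\mu^2/2}$. Let $\mathcal L'$ keep only the terms with $Z_i\le\tau$. Then
$$E(\mathcal L-\mathcal L')=P(Z_1>u)\le\tfrac12e^{-u^2/2}.$$
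Since $2\mu\ge\tau$ and $k=e^{\tau^2/2}$,
$$\operatorname{Var}\mathcal L'\le k^{-1}e^{-\mu^2}\,Ee^{\tau Z_1+(2\mu-\tau)\tau}=e^{-u^2}.$$
Hence $E|\mathcal L-1|\le2E(\mathcal L-\mathcal L')+\sqrt{\operatorname{Var}\mathcal L'}\le2e^{-u^2/2}$. This proves (9) for $P_+$, and $P_-$ is symmetric.

For every real $t$, we have $|t-\psi(D)/2|+|t+\psi(D)/2|\ge\psi(D)$. Integrating against the smaller of the two densities gives
$$R_p\ge R_1\ge\tfrac12\psi(D)\big(1-\operatorname{TV}(P_+,P_-)\big)\ge\tfrac12\psi(D)\big(1-2e^{-u^2/2}\big).\tag{10}$$

Take $u=\sqrt{\log h}$. This is allowed because $0\le\log h\le h/2$ for $k\ge3$. Then $e^{-u^2/2}=h^{-1/2}$ and $D=2\sqrt h-\sqrt{2\log h}$. Concavity gives
$$\psi(D)\ge\Big(1-\sqrt{\frac{\log h}h}\Big)\psi(2\sqrt h).$$
Substituting in (10) proves the claim when $h\ge4$. When $h<4$, the claimed lower bound is nonpositive. ∎

**Proof of Theorem 2(b).** We use the inequality
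$$P(Z_1>x-1)\ge\tfrac12e^{-x^2/2}\qquad(x\ge0).\tag{11}$$
It is clear for $x\le1$. For $x\ge1$, integrating the normal density over $[x-1,x]$ gives at least
$$\frac{e^{-x^2/2}}{\sqrt{2\pi}}\int_0^1e^{s/2}\,ds>\tfrac12e^{-x^2/2}.$$

Let $\eta=\log\frac1{20\alpha}\ge0$, and put
$$(u,v)=\begin{cases}(\sqrt{2h},\sqrt{2\eta}),&\eta\le h,\\ (\sqrt{h+\eta},\sqrt{h+\eta}),&\eta\ge h.\end{cases}$$
In both cases
$$u^2\ge2h,\qquad u^2+v^2=2(h+\eta),\qquad \sqrt2\,(u+v)=\rho(h,\eta).$$
Take $\mu=u+v-2$, so that $D=\rho(h,\eta)-2\sqrt2$. If $\mu\le0$ there is nothing to prove.

The Bayes test of $P_+$ against $P_-$ uses the sign of $\sum_i\sinh(\mu Y_i)$. By symmetry, its error probability is
$$e_*=P\Big(\sinh\big(\mu(\mu+Z_1)\big)+\sum_{i\ge2}\sinh(\mu Z_i)<0\Big).$$

Suppose that $Z_1<1-v$ and $\max_{i\ge2}|Z_i|>u-1$. Then this maximum exceeds $\mu+Z_1$. Condition on $Z_1$ and on the absolute values $|Z_i|$. With probability at least $1/4$, the maximizing $Z_i$ is negative and the other terms with $i\ge2$ have a nonpositive sum. In that case the whole sum is negative.

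Put $q=e^{-u^2/2}\le1/k$. By (11) and Bonferroni's inequality,
$$P\Big(\max_{i\ge2}|Z_i|>u-1\Big)\ge1-(1-q)^{k-1}\ge(k-1)q\Big(\frac12+\frac1k\Big)\ge\frac{kq}2.$$
Using (11) also for $Z_1$, we obtain
$$e_*\ge\frac14\cdot\frac{e^{-v^2/2}}2\cdot\frac{ke^{-u^2/2}}2=\frac{e^{-\eta}}{16}>\alpha.$$

If a confidence interval of coverage $1-\alpha$ had length less than $\psi(D)$, the sign of its centre would be a test with error at most $\alpha$. Hence $L_\alpha\ge\psi(D)$. ∎

## 6. Exact constants in the examples of Cai and Low

Sections 5.2 and 5.3 of [1] determine the following two risks up to constant factors, for polynomial ranges of $s$. The general bound of Theorem 1 gives the exact constants in the regimes stated below.

**Corollary 8.** Let $Y\sim N(f,\sigma^2I_n)$ and $Tf=\sum_if_i$. Fix $p\ge1$, and let $n\to\infty$ with $s=s_n\ge1$.

**(a)** Let $\mathcal F$ consist of the vectors supported on $s$ consecutive coordinates. If $n/s\to\infty$, then
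$$R_p^2\sim2\sigma^2s\log(n/s).$$

**(b)** Let $\mathcal F$ consist of the vectors with at most $s$ nonzero coordinates. If $\log s=o(\log n)$, then
$$R_p^2\sim2\sigma^2s^2\log n.$$

*Proof.* Take $\sigma=1$.

(a) Fix $\delta\in(0,1)$ and put $q=\lceil\delta s\rceil$. Consider the blocks of $s+q-1$ consecutive coordinates starting at $1,q+1,2q+1,\dots$, truncated at $n$. There are at most $n/(\delta s)+1$ of them, and their coordinate subspaces cover $\mathcal F$.

The union of these subspaces satisfies (I) and has $\omega(1)\le\sqrt{2(1+\delta)s}$. Theorem 1(a) gives
$$R_p^2\le(2+o(1))(1+\delta)\,s\log(n/s).$$
Now let $\delta\downarrow0$.

For the lower bound, take $k=\lfloor n/s\rfloor$ disjoint blocks of length $s$, and use their normalized indicators as the $e_i$. This embeds (8) with $\psi(\varepsilon)=\sqrt{2s}\,\varepsilon$. The bound of Theorem 1(c) then gives $R_p^2\ge(2-o(1))\,s\log(n/s)$.

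(b) The set $\mathcal F$ is a union of at most $n^s$ subspaces, and $\omega(1)\le\sqrt{2s}$. Theorem 1(a) gives the upper bound.

For the lower bound, take $s$ disjoint groups of $k=\lfloor n/s\rfloor$ coordinates. Put
$$u^2=2\log s+\log\log n,\qquad \mu=\sqrt{2\log k}-u\sim\sqrt{2\log n}.$$
Choose one coordinate uniformly and independently in each group. Give all chosen coordinates the value $\mu$ under one prior and $-\mu$ under the other.

By (9), each resulting law is within total variation distance $se^{-u^2/2}\to0$ of $P_0$. The functional equals $\pm s\mu$ under the two priors. The argument for (10) gives $R_p\ge(1-o(1))\,s\mu$. ∎
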